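# A short proof of Ekholm–Lekili duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm and Lekili proved that, under a connectivity hypothesis, the Chekanov–Eliashberg algebra of a Legendrian is Koszul dual to the Floer algebra of any filling with vanishing wrapped Floer cohomology. We give a simpler proof, with the same hypotheses and for the same map. Their Lagrangian deformation and neck-stretching argument is replaced by Lefschetz duality and a dimension count.

## 1. The theorem and what is new

Let $X^{2n}$ be a Liouville manifold with $c_1(X)=0$ and contact boundary $(Y,\alpha)$. Let $L=\bigcup_{v\in\Gamma}L^v$ be a finite union of connected, embedded, exact Lagrangians meeting transversely. They are relatively spin (in particular oriented), have Maslov class zero, and have disjoint Legendrian boundaries $\Lambda^v$, with union $\Lambda$. Fix a field $\mathbb K$ and a decoration $\Gamma=\Gamma^+\sqcup\Gamma^-$. Put $\mathbf k=\mathbb K^\Gamma$ and $\mathbf k_-=\mathbb K^{\Gamma^-}$.

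Ekholm and Lekili define a Legendrian coalgebra $LC^\parallel_*(\Lambda)$, whose cobar construction is the Chekanov–Eliashberg algebra $CE^*_\parallel(\Lambda)$. They also define a twisting cochain $\mathfrak t$ from this coalgebra to the dual $\mathscr A$ of the reduced bar construction of $\mathbf k_-\oplus CF^*(L)$. The definitions are recalled in §2. Their main theorem is the following.

**Theorem** ([EL, §5]). *Suppose that $LC^\parallel_*(\Lambda)$ is locally finite and simply connected, and that $HW^*(L)=0$. Then $\mathfrak t$ is Koszul, that is, the induced map of dg algebras*
$$CE^*_\parallel(\Lambda)\longrightarrow\mathscr A$$
*is a quasi-isomorphism. Moreover $\mathscr A\simeq\Omega(\mathbf k_-\oplus CF_*(L))$.*

As in [EL, §4], the last cobar construction is completed if the chosen Floer complex is not simply connected. We also show that one can always use the uncompleted cobar construction of a minimal model.

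### Previous work

The geometric content of the theorem is that the linear part of $\mathfrak t$ is a quasi-isomorphism. For components decorated $-$, this is Seidel's isomorphism [E2, DR], which restates the vanishing of $HW^*(L)$. The difficulty lies in the components decorated $+$. For these, [EL] proceeds as follows:

1. It attaches a cobordism that pushes one copy of $\Lambda$ through another, and determines the small strips in this cobordism.
2. It establishes three bijections of moduli spaces, using neck stretching and gluing.
3. It applies invariance of wrapped Floer cohomology to the deformed pair.

It then passes to bar constructions, applies a spectral sequence comparison, and dualizes.

I know of no other proof in this generality. For Legendrian knots in $\mathbb R^3$, the cohomology in the $+$ case was computed in [NRSSZ, Proposition 5.7], again using the wrapped theory of a perturbed pair. A related result for closed Lagrangians is proved in [CDG], also by neck stretching.

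### What is new

We deduce the $+$ case from the $-$ case using the fact that the linear map respects products. Lefschetz duality makes the map injective, and a dimension count makes it surjective (§3). None of the three steps above is needed.

The passage from the linear part to the whole map is then a successive approximation (§4). It uses no strict unitality. Unlike the final step of [EL], it also needs no local finiteness of the bar construction of $CF^*(L)$.

The injectivity argument is modelled on the classical one for maps of degree one. The exact sequence separating long and short chords goes back to [EES]; see also [NRSSZ]. The approximation lemma is standard.

We take as given the transversality, compactness, gluing and orientation theory needed to define the objects in the theorem [Ab, BEHWZ, E1, E3, EESu]. The other results we cite are stated where they are used. From [EL] we take only the definitions. The comparison of $CE^*_\parallel$ with the model having loop space coefficients is a separate theorem [EL, §3.5], which we neither use nor reprove.

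## 2. Definitions and standard facts

### 2.1. Parallel copies and discs

All data are generic. The parallel copies $L_0=L,L_1,L_2,\dots$ are the graphs of the differentials of small functions $F_i$ on $L$. Their boundaries $\Lambda_i$ are the 1-jets of functions $f_i$ on $\Lambda$. For $i<j$, the pair $(F_j-F_i,\,f_j-f_i)$ is, after positive rescaling, close to one fixed pair $(F,f)$ of Morse functions.

- On a $+$ component, $f>0$, and $F$ increases towards infinity and has a single local minimum $u_v$. Thus $\Lambda_j^v$ lies *above* $\Lambda_i^v$ in the Reeb direction when $i<j$.
- On a $-$ component, $f<0$ and $F$ decreases towards infinity. Thus $\Lambda_j^v$ lies *below* $\Lambda_i^v$ when $i<j$.

For $i\ne j$, each Reeb chord $c$ of $\Lambda$ gives a *long* chord $c_{ij}$ from $\Lambda_i$ to $\Lambda_j$. Where $\Lambda_j$ lies above $\Lambda_i$, there is also a *short* chord for each critical point of $f$. Each count below is made with push-offs that are sufficiently small for the chords involved. By local finiteness, a bounded range of degrees contains only finitely many chords.

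Let $CF(i,j)$ be spanned by $L_i\cap L_j$, and let $LA(i,j)$ be spanned by the chords from $\Lambda_i$ to $\Lambda_j$. The gradings are cohomological. A critical point of $F_j-F_i$ or of $f_j-f_i$ has degree equal to its Morse index.

Given distinct labels $i_0,\dots,i_r$, one counts three kinds of rigid holomorphic discs with successive boundary arcs on the corresponding copies:

1. polygons in $X$;
2. discs in $\mathbb R\times Y$ with a positive puncture at a chord from $\Lambda_{i_0}$ to $\Lambda_{i_r}$, and negative punctures at chords from $\Lambda_{i_{s-1}}$ to $\Lambda_{i_s}$;
3. discs in $X$ with such a positive puncture, and corners at points of $L_{i_{s-1}}\cap L_{i_s}$.

Discs of the second kind are *anchored*. This means that they may have further negative punctures, at closed orbits or at chords from a copy to itself, which are capped by rigid planes or discs in $X$.

The first two counts give the $A_\infty$-operations on $CF$ and $LA$. The third gives maps $\mathfrak e_r:CF^{\otimes r}\to LA$. A one-dimensional family of the third kind ends in one of two ways. Either a polygon splits off, or the disc breaks into one of the second kind with discs of the third kind below it. Counting these ends shows that $\mathfrak e$ is an $A_\infty$-morphism. This argument does not involve the numerical order of the labels.

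Write
$$A_{ij}=H^*CF(i,j),\qquad B_{ij}=H^*LA(i,j),\qquad e_{ij}=[\mathfrak e_1]:A_{ij}\to B_{ij}.$$
For any three distinct labels we therefore have
$$e_{hj}(ab)=e_{hi}(a)\,e_{ij}(b)\qquad(a\in A_{hi},\ b\in A_{ij}).\tag{1}$$
Signs depending only on degrees will play no role.

The copies are chosen so that all increasing sequences of labels give the same counts. In particular, $e_{01}$, $e_{02}$ and $e_{12}$ are identified. The spaces $LC_*^\parallel$ and $CF_*$ are the graded duals of $LA(0,1)$ and $CF(0,1)$.

### 2.2. The hypotheses

The connectivity hypothesis says that $\mathbf k_-\oplus LC_*^\parallel$ has degree-zero part $\mathbf k$, and that the rest lies entirely in degrees $\le-2$ or entirely in degrees $\ge2$. Hence the only chords of degree zero are the minima $x_v$ of $f$, one for each $v\in\Gamma^+$.

The wrapped complex of [EL, §B.1] is generated by the intersection points of two parallel copies and the chords from the upper copy to the lower one. Its differential counts the three kinds of strips above. Up to regrading, it is therefore the dual of the cone of $\mathfrak e_1$ for this pair.

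All these complexes split over ordered pairs $(v,w)$ of components. For $v\ne w$, the direction of a small push-off does not affect the counts, since $L^v$ and $L^w$ are already transverse and have disjoint boundaries. Thus the hypothesis $HW^*(L)=0$ reads:

> **(S)** The map $e_{ij}$ is an isomorphism on the $(v,w)$ summand if $v\ne w$, or if $v=w$ and $\Lambda_j^v$ lies below $\Lambda_i^v$.

### 2.3. The algebras

For a graded $\mathbf k$-bimodule $U$, put
$$T(U)=\bigoplus_{r\ge0}U^{\otimes r},\qquad \widehat T(U)=\prod_{r\ge0}U^{\otimes r}.$$
Tensor products are over $\mathbf k$, and the product is taken in each degree. Ideals in $\widehat T(U)$ are understood to be closed in the word-length topology.

Let $V=LC_*^\parallel[-1]$ and $W=CF_*[-1]$. We keep the names of the generators, so a generator of degree $k$ in $LA$ or $CF$ has degree $1-k$ in $V$ or $W$. The transposed disc counts give differentials on $\widehat T(V)$ and $\widehat T(W)$, and a continuous dg algebra map
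$$\Phi:\widehat T(V)\to\widehat T(W).$$
On generators, none of these has a constant term. The linear part $\Phi_1:V\to W$ is the transpose of $\mathfrak e_1$.

The ideal $(x_v:v\in\Gamma^+)$ is preserved by the differential. Indeed, by Stokes' theorem $dx_v$ involves only short chords. It has degree $2$, and the minima are the only short chords of positive degree in $V$. The reduced cobar construction is
$$CE^*_\parallel(\Lambda)=T(\overline V),\qquad \overline V=V/\langle x_v:v\in\Gamma^+\rangle,$$
with the induced differential.

In [EL], $\mathscr A$ is the quotient of $\widehat T(W)$ by $(u_v:v\in\Gamma^+)$, and $\mathfrak t$ is obtained by letting $\Phi$ descend to the quotients. To avoid relying on the disc computation made there for this purpose, we put
$$\mathscr A=\widehat T(W)/\mathscr I,\qquad \mathscr I=(\Phi(x_v):v\in\Gamma^+).$$
This ideal is automatically preserved by the differential, and $\Phi$ descends. We check in §4 that this gives exactly the algebra and the map of [EL].

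### 2.4. Two facts about small push-offs

Here we restrict to a single $+$ component and drop the index $v$. Neither fact involves wrapped Floer cohomology.

The first is the classical comparison of Floer theory with Morse theory [F, FO, S].

> **(M)** We have $A_{ij}\cong H^*(L)$ for $i<j$, and $A_{ij}\cong H^*(L,\Lambda)$ for $i>j$. The triangle product is the cup product, followed where necessary by the natural map $\iota:H^*(L,\Lambda)\to H^*(L)$.

The ends cause no difficulty here, because the maximum principle keeps polygons out of them. The two cases correspond to $F_j-F_i$ increasing or decreasing towards infinity.

The second fact concerns the smallest discs in the symplectization. Write $\ell$ for the length of a chord.

**Lemma 1.** *For sufficiently small push-offs, the following hold.*

*(a) The complex of short chords from $\Lambda_1$ to $\Lambda_2$ has cohomology $H^*(\Lambda)$.*

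*(b) Let $c,c'$ be chords of $\Lambda$ with $\ell(c')\le\ell(c)$. The coefficient of $c'_{12}$ in the product $c_{10}\cdot x_{02}$ is nonzero if and only if $c'=c$.*

In the familiar description of small discs by gradient lines, (b) says that exactly one gradient line runs from the endpoint of $c$ to the minimum. The same local count underlies the counit in [EL, §3.4]. We prove Lemma 1 in §5 without using that description.

## 3. The linear part

**Proposition 2.** *The map $\mathfrak e_1:CF(0,1)\to LA(0,1)$ is a quasi-isomorphism.*

*Proof.* By (S), only the summands $(v,v)$ with $v\in\Gamma^+$ remain. Fix one and drop the index $v$. We use the three copies $L_0,L_1,L_2$. By (S), the map $e_{10}$ is bijective. We must show that $e_{12}$ is bijective.

*Injectivity.* Let $0\ne a\in A_{12}^k=H^k(L)$. By (M) and Lefschetz duality, there is $b\in A_{20}^{n-k}=H^{n-k}(L,\Lambda)$ with $ab\ne0$ in $A_{10}^n=H^n(L,\Lambda)$. By (1),
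$$e_{12}(a)\,e_{20}(b)=e_{10}(ab)\ne0.$$
Hence $e_{12}(a)\ne0$.

*Surjectivity.* Since $e_{02}$ is identified with $e_{12}$, it is also injective. The chord $x$ spans $LA^0(0,2)$. So $x$ is a cocycle, and $e_{02}(1)=\lambda[x]$ with $\lambda\neq0$. Let $\mu$ be right multiplication by $e_{02}(1)$. By (1) and (M), the following square commutes:
$$
\begin{array}{ccc}
H^*(L,\Lambda)&\xrightarrow{\ \iota\ }&H^*(L)\\
{\scriptstyle e_{10}}\big\downarrow&&\big\downarrow{\scriptstyle e_{12}}\\
B_{10}&\xrightarrow{\ \mu\ }&B_{12}.
\end{array}
$$
The left arrow is bijective and the right arrow is injective. Therefore, in each degree $k$,
$$\ker\mu^k\cong\ker\iota^k,\qquad \operatorname{im}\mu^k\cong\operatorname{im}\iota^k.\tag{2}$$

The complex $LA(1,0)$ consists only of long chords. By Stokes' theorem, the long chords span a subcomplex of $LA(1,2)$, and multiplication by $\lambda x$ maps $LA(1,0)$ into this subcomplex. Order the finitely many chords of each degree by length. By Lemma 1(b), the matrix of this map is triangular with nonzero diagonal entries. So the map is an isomorphism onto the subcomplex. By Lemma 1(a), we obtain an exact sequence
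$$\cdots\to B^k_{10}\xrightarrow{\mu}B^k_{12}\to H^k(\Lambda)\to B^{k+1}_{10}\xrightarrow{\mu}\cdots.$$

This sequence and the exact sequence of the pair $(L,\Lambda)$ give, separately,
$$
\begin{aligned}
\dim H^k(\Lambda)&=\dim\operatorname{coker}\mu^k+\dim\ker\mu^{k+1},\\
\dim H^k(\Lambda)&=\dim\operatorname{coker}\iota^k+\dim\ker\iota^{k+1}.
\end{aligned}
$$
By (2), the cokernels of $\mu^k$ and $\iota^k$ have equal dimension, and so do their images. Hence $\dim B_{12}^k=\dim H^k(L)$, and the injective map $e_{12}$ is bijective. ∎

We did not have to show that the two exact sequences are compatible at the term $H^*(\Lambda)$. This is why no moduli spaces have to be compared.

## 4. Proof of the theorem

**Lemma 3.** *Let $\Psi:\widehat T(U)\to\widehat T(U')$ be a continuous map of dg algebras over $\mathbf k$. Suppose that neither $\Psi$ nor the differentials have constant terms on generators. If the linear part $\Psi_1:U\to U'$ is a quasi-isomorphism, then so is $\Psi$.*

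*Proof.* As a graded space, the cone of $\Psi$ is $\prod_r C_r$, where $C_r=\operatorname{Cone}(\Psi_1^{\otimes r})$. Its differential $D$ is the differential $D_0$ of the factors plus terms that increase $r$. Each $C_r$ is acyclic by the Künneth formula, since $\mathbf k$ is a product of copies of $\mathbb K$.

Let $z$ be a $D$-cocycle. Its lowest nonzero component is a $D_0$-cocycle, so it equals $D_0b_r$ for some $b_r\in C_r$. The cocycle $z-Db_r$ begins at a larger value of $r$. Repeating this gives $z=D(\sum_r b_r)$. ∎

*Proof of the theorem.* By Proposition 2, $\Phi_1:V\to W$ is a quasi-isomorphism. The connectivity hypothesis gives $V^0=V^2=0$, so each $x_v\in V^1$ represents a nonzero class. Its image lies in the degree-one part of the $(v,v)$ summand of $W$, which is spanned by $u_v$. Thus
$$\Phi(x_v)=\lambda_vu_v+(\text{longer words}),\qquad\lambda_v\ne0.$$

A substitution with invertible linear part is an automorphism of a completed tensor algebra. We may therefore use the $\Phi(x_v)$ as free generators in place of the $u_v$. Hence
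$$\mathscr A=\widehat T(\overline W),\qquad \overline W=W/\langle u_v:v\in\Gamma^+\rangle.$$

The definition of $\mathfrak t$ in [EL] requires $\mathscr I\subset(u_v:v\in\Gamma^+)$. The resulting surjection between the two quotients is the identity on the remaining free generators, so it is an isomorphism. Our algebra and map are therefore those of [EL].

The map $\Phi_1$ sends the subcomplex spanned by the $x_v$ isomorphically onto the subcomplex spanned by the $u_v$. By the five lemma, $\overline V\to\overline W$ is a quasi-isomorphism. By Lemma 3, so is
$$\widehat T(\overline V)\to\widehat T(\overline W)=\mathscr A.$$

Now $\overline V$ lies entirely in degrees $\le-1$ or entirely in degrees $\ge3$. Words of a given degree therefore have bounded length, and
$$\widehat T(\overline V)=T(\overline V)=CE^*_\parallel(\Lambda).$$
This proves that $\mathfrak t$ is Koszul.

Finally, $\mathscr A=\widehat T(\overline W)$ is the completed cobar construction of $\mathbf k_-\oplus CF_*(L)$. If this coalgebra is simply connected, the same degree argument removes the completion. ∎

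**Remark.** The completion can always be removed by passing to a minimal model. By Kadeishvili's theorem [Kad], an $A_\infty$-algebra over $\mathbf k$ receives an $A_\infty$-quasi-isomorphism from its cohomology, equipped with suitable operations. Since $\overline W$ is finite-dimensional, this dualizes to a map $\widehat T(\overline W)\to\widehat T(H\overline W)$, which is a quasi-isomorphism by Lemma 3. As $H\overline W\cong H\overline V$, the target equals the uncompleted cobar construction $T(H\overline W)$.

## 5. Proof of Lemma 1

We reduce both assertions to ordinary Floer theory in $T^*\Lambda$.

**A chart.** Continue a standard neighbourhood of $\Lambda$ along the Reeb flow. This gives a local diffeomorphism
$$\psi:D^*\Lambda\times\mathbb R\to Y,\qquad\psi^*\alpha=dz-p\,dq,$$
where $D^*\Lambda$ is a small disc bundle. In case (b), the chord $c$ is the image of a vertical segment $\tilde c=\{q\}\times[-T,0]$, where $T=\ell(c)$.

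Because $c$ is nondegenerate, the sheet of $\psi^{-1}(\Lambda)$ at the bottom of $\tilde c$ projects to a Lagrangian disc transverse to the zero section. Choose the neighbourhood so that this disc lies in the fibre $T_q^*\Lambda$. In case (a), take $\tilde c$ to be empty.

**The discs stay in the chart.** Let the push-offs tend to zero, and consider a sequence of strips as in (a) or triangles as in (b). The $d\alpha$-energy of such a disc is nonnegative. It equals the length at the positive puncture minus the lengths at the negative punctures. Consequently $\ell(c')=T$ in case (b), there are eventually no anchors, and the energy tends to zero.

Fix strip-like ends on the domain. The derivatives of the discs are uniformly bounded. Otherwise a nonconstant finite-energy plane or half-plane would bubble off, and such a curve has positive $d\alpha$-energy [Ab].

For any choice of base points, a subsequence therefore converges locally, up to translation, to a curve of zero $d\alpha$-energy. This curve projects into a single Reeb trajectory. The time coordinate along that trajectory is a bounded harmonic function, constant on each boundary arc. By Stokes' theorem, its jump is $T$ across a long end and $0$ across a short end.

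By the maximum principle, the limit projects to a point of $\Lambda$ in case (a), and also when the base points escape along the short end in case (b). Otherwise it projects onto a chord of length $T$. Chords are isolated, and the triangle with its short end removed is connected, so this chord does not depend on the base points. Hence $c'=c$. Moreover, the discs eventually lift through $\psi$ into any given neighbourhood $N$ of $\Lambda\cup\tilde c$.

**Counting.** The preceding argument also applies in $J^1\Lambda$. It holds uniformly for compact families of cylindrical almost complex structures, including domain-dependent ones. Floer's continuation argument therefore applies to the discs in $N$, and shows that (a) and (b) do not depend on the almost complex structure there. For (b), note that the two complexes of long chords in $N$ are one-dimensional, and that $x$ spans the short chords of degree zero.

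We may thus use the $z$-invariant lift of a regular almost complex structure on $T^*\Lambda$ that is integrable near the double points. For such a lift, projection to $T^*\Lambda$ identifies discs with one positive puncture, modulo translation, with the corresponding holomorphic polygons [DR, Theorem 2.1]. It does so compatibly with orientations [Kar, Theorem 2.1].

The copies $\Lambda_i$ project to Hamiltonian perturbations $Z_i$ of the zero section. Part (a) is now Floer's isomorphism $HF^*(Z_1,Z_2)\cong H^*(\Lambda)$ [F].

In part (b), the bottom sheet of $\Lambda_1$ projects into a small perturbation $P$ of the fibre $T^*_q\Lambda$. Hamiltonian isotopic closed exact Lagrangians are isomorphic in the cohomological Fukaya category [S, §§8, 12]. Since $x$ is the only generator of $CF^0(Z_0,Z_2)$, it represents such an isomorphism. Hence multiplication by $x$ is an isomorphism
$$HF^*(P,Z_0)\longrightarrow HF^*(P,Z_2).$$
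These groups are one-dimensional, generated by $c_{10}$ and $c_{12}$ respectively. So the coefficient in (b) is nonzero. ∎
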